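\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dd}{\mathrm{d}}

\title{Optimal Sampling Discretization for Hyperbolic Cross Polynomials}
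\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Marcinkiewicz discretization problem for the hyperbolic cross $Q_n\subset\Z^d$. It asks how many sample points are needed to preserve the $L_p$ norm of every trigonometric polynomial with frequencies in $Q_n$. For $2<p<\infty$, the known upper and lower bounds differed by a power of $\log|Q_n|$. We close this gap for every $d\ge2$ and every $p$ in this range:
\begin{itemize}
\item {\bf Optimal sample size.} The smallest possible number of points is $\Theta\big(|Q_n|\cdot n^{(d-1)(p-2)}\big)$. This removes a factor $n^{\min\{p,3\}}$ from the bounds of [Temlyakov, 2021] and [Kosov, 2021].
\item {\bf Random points are optimal.} This size is attained, with distortion $1\pm\eps$ and equal weights, by independent uniform points. The logarithmic oversampling that random points need in one dimension is unnecessary for $d\ge 2$.
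\end{itemize}
The main ingredient is a bound, with no logarithmic loss, on the number of sample points at which a polynomial can be much larger than its square function.
\end{abstract}

\section{Introduction}

Replacing an integral norm by a finite sum is a basic step in approximation theory, signal processing and numerical analysis. For trigonometric polynomials of one variable, a classical theorem of Marcinkiewicz shows that equally spaced points do this, and that their number need only be proportional to the degree \cite{Zyg}. In this paper, we consider polynomials of $d\ge2$ variables whose frequencies lie in a \emph{hyperbolic cross}:
\begin{align*}
f(x)=\sum_{\xi\in Q_n}c_\xi e^{2\pi\mathbf{i}\langle\xi,x\rangle},\qquad x\in[0,1)^d .
\end{align*}
Here $Q_n$ is the dyadic version of the set $\{\xi:\prod_i\max\{1,|\xi_i|\}\le2^n\}$, and $|Q_n|\eqsim2^nn^{d-1}$. These polynomials form a space $\cT(Q_n)$. They are the standard tool for approximating functions of mixed smoothness, and they are the Fourier counterpart of sparse grids; see \cite{DTU18}.

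The \emph{sampling discretization problem} asks for as few points $x_1,\dots,x_m$ as possible such that
\begin{align*}
\frac1m\sum_{j=1}^m|f(x_j)|^p\eqsim\|f\|_p^p\qquad\forall f\in\cT(Q_n).
\end{align*}
The hyperbolic cross is a central test case for this subject, and the surveys \cite{DPTT19,KKLT22} discuss it at length. The answer depends on $p$. For $p=2$, $O(|Q_n|)$ points suffice \cite{Tem17}. This rests on the solution of the Kadison--Singer problem \cite{MSS15,NOU16}, and with weights it follows from \cite{BSS12}. Linear-size discretization has recently been obtained for $p<2$ as well \cite{RR26,Lin26}. For $p=\infty$, Kashin and Temlyakov \cite{KT98} showed that $|Q_n|^{1+c}$ points are needed, already in the plane.

The range $2<p<\infty$ has remained unresolved. The sharp Nikol'skii inequality for $\cT(Q_n)$ says that $\|f\|_\infty^p/\|f\|_p^p$ can be as large as
\begin{align}\label{eq:target}
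2^nn^{(d-1)(p-1)}\eqsim|Q_n|\cdot n^{(d-1)(p-2)},
\end{align}
up to constants, and no larger. With fewer points than this, a single sample can outweigh the whole norm. In the other direction, the bound for arbitrary subspaces \cite{BLM89} gives about $|Q_n|^{p/2}$ points. Belinskii \cite{Bel99} came within a power of $n$ of Eq.~\eqref{eq:target}, and Temlyakov \cite{Tem21} within a factor $n^3$. Together with a general theorem of Kosov \cite{Kos21}, this gives the extra factor $n^{\min\{p,3\}}$ recorded in \cite{KKLT22}, which is the best bound we know of.

A theorem about random points that uses only the Nikol'skii inequality must lose a logarithm. Indeed, it would also apply in one dimension, where random points leave gaps that are longer than average by a logarithmic factor. We show that the hyperbolic cross has enough additional structure to avoid this loss completely.

\subsection{Our Results}

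\paragraph{Optimal discretization.} Our main result says that Eq.~\eqref{eq:target} is the correct order.

\begin{theorem}[Optimal discretization, informal version of Theorems~\ref{thm:main} and~\ref{thm:lower}]\label{thm:intro}
Fix $d\ge2$, $2<p<\infty$ and $\eps\in(0,1)$. There is $m=O(2^nn^{(d-1)(p-1)})$ such that $m$ independent uniform points satisfy, with probability at least $1-4^{-n}$,
\begin{align*}
(1-\eps)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(x_j)|^p\le(1+\eps)\|f\|_p^p\qquad\forall f\in\cT(Q_n).
\end{align*}
Constant distortion requires $\Omega(2^nn^{(d-1)(p-1)})$ points, even if the points and nonnegative weights are chosen freely.
\end{theorem}

\begin{remark}
Our contribution is the upper bound. The lower bound follows directly from the known norm of the Dirichlet kernel, and we include its proof for completeness. We make no attempt to optimize the dependence on $d$, $p$ or $\eps$.
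\end{remark}

\paragraph{Recovery from noisy samples.} By a standard argument, the same number of samples suffices for regression.

\begin{corollary}[$L_p$ regression, informal version of Corollary~\ref{cor:regression}]
Let $f^*\in\cT(Q_n)$ and let $g\in L_p$ be arbitrary. Given the values of $f^*+g$ at $O(2^nn^{(d-1)(p-1)})$ uniform random points, $\ell_p$ regression returns $\widehat f\in\cT(Q_n)$ such that $\|\widehat f-f^*\|_p\le O(\|g\|_p)$ with constant probability.
\end{corollary}

\section{Technical Overview}

Section~\ref{sec:ov_frame} describes the three steps of the proof. Section~\ref{sec:ov_peak} explains the step in which a logarithm is hardest to avoid.

\subsection{A framework for discretizing the hyperbolic cross}\label{sec:ov_frame}

\paragraph{Step 1: Passing to a Haar model.} We replace $\cT(Q_n)$ by a space of piecewise constant functions. It has an orthogonal basis consisting of $L\eqsim n^{d-1}$ layers. The supports in each layer tile the cube by $D=2^n$ boxes, and our target is $m\eqsim DL^{p-1}$. The assumption $d\ge2$ gives $\log D\le L$. Thus naming one box costs no more than specifying one coefficient in each layer. Following Chang and Fefferman \cite{CF80}, we split a function into pieces according to the size of its square function.

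\paragraph{Step 2: Counting the peaks.} Put $\Lambda=L^\alpha$ for a small $\alpha>0$. A piece whose square function has size about $\lambda$ exceeds $\Lambda\lambda$ only on a very small set. However, the piece may depend on the sample, and it can be as large as $L\lambda$ at a sample point. We show that such peaks contribute $O(DL^{p-1}/m)\|f\|_p^p$ in total. This is the order that a single Dirichlet kernel already contributes.

\paragraph{Step 3: Sampling the bulk.} Away from the peaks, the level set $\{|f|>t\}$ is nearly determined by the boxes on which the square function is at least about $t/\Lambda$. A greedy selection, in the spirit of C\'ordoba and Fefferman \cite{CF75}, describes a family of $O(kL)$ boxes by naming only $k$ of them. The level sets therefore have low entropy, and Bernstein's inequality with a union bound handles all of them. Since $p>2$, this step has a power of $L$ to spare.

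\subsection{Our techniques for counting the peaks}\label{sec:ov_peak}

Suppose that a function of small energy is large at too many sample points, say $k$ of them. We split these points into two parts and show that a function fitted to the first part is also large at $\Omega(k)$ points of the second. Decoupling and self-bounding of this kind come from covariance estimation \cite{Bou99,ALPT10}. Each successful prediction costs a factor $L^{-A}$ in probability, where $A$ is as large a constant as we wish. On the other hand, there are about $2^n$ ways to choose each point of the first part, so a direct union bound fails.

We therefore join two sample points when they share a box. The expected number of \emph{connected} sets of size $k$ is only $m\cdot L^{O(k)}$. Restricting a union bound to connected sets is a device used by Bilu and Linial \cite{BL06}. In our setting it conflicts with decoupling, because the first part may be connected only through the points that it is supposed to predict.

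To resolve this, we first discard the points of low degree, whose number is bounded by a coloring argument (compare \cite{Tik18}). What remains has a small connected dominating set. Adding that set to the first part makes it connected, and leaves $\Omega(k)$ of the predicted points untouched. This works for $k>n/\log L$. Smaller sets are handled by a direct estimate of their Gram matrices.

\section*{Paper Organization}

Section~\ref{sec:def} states the problem, and Section~\ref{sec:prelim} lists the standard facts that we use. Sections~\ref{sec:model}, \ref{sec:peak} and~\ref{sec:bulk} develop the tools for Steps 1, 2 and 3. Section~\ref{sec:haar} combines them for the Haar model. Section~\ref{sec:trig} returns to trigonometric polynomials and proves Theorem~\ref{thm:intro}.

\paragraph{Notations.} We fix an integer $d\ge2$ and a real number $p\in(2,\infty)$. Constants in $\lesssim$ and $\eqsim$ depend only on $d$ and $p$, unless a subscript indicates otherwise. Logarithms are natural, $[m]=\{1,\dots,m\}$, and $t_+=\max\{t,0\}$. We write $|G|$ for the Lebesgue measure of $G\subseteq[0,1)^d$, and $|J|$ for the size of a finite index set $J$. For $s\in\Z_{\ge0}^d$, we write $|s|=\sum_is_i$. The Euclidean norm of a vector $a$ is $\|a\|$. For a sample $X=(x_1,\dots,x_m)$, we set
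\begin{align*}
\mu_X(G):=\frac1m|\{j:x_j\in G\}|,\qquad\|f\|_X^p:=\frac1m\sum_{j=1}^m|f(x_j)|^p .
\end{align*}
A \emph{random sample} consists of independent uniform points of $[0,1)^d$. Dyadic intervals are half-open. A dyadic box has \emph{shape} $s$ if its side lengths are $2^{-s_1},\dots,2^{-s_d}$.

\section{Definitions of Sampling Discretization}\label{sec:def}

\begin{definition}[Hyperbolic cross]
Let $\rho(0):=0$. For an integer $\xi\ne0$, let $\rho(\xi)$ be the integer with $2^{\rho(\xi)-1}\le|\xi|<2^{\rho(\xi)}$. For $n\ge1$, define
\begin{align*}
Q_n:=\Big\{\xi\in\Z^d:\sum_{i=1}^d\rho(\xi_i)\le n\Big\}.
\end{align*}
Let $\cT(Q_n)$ be the space of complex trigonometric polynomials with frequencies in $Q_n$. For $s\in\Z_{\ge0}^d$, let $\delta_sf$ be the part of $f$ whose frequencies satisfy $\rho(\xi_i)=s_i$ for all $i$.
\end{definition}

\begin{problem}[Sampling discretization]\label{prob}
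Given constants $0<c_1<1<c_2$, find the least $m$ for which there are points $x_1,\dots,x_m$ and weights $w_1,\dots,w_m\ge0$ with
\begin{align}\label{eq:problem}
c_1\|f\|_p^p\le\sum_{j=1}^mw_j|f(x_j)|^p\le c_2\|f\|_p^p\qquad\forall f\in\cT(Q_n).
\end{align}
The equal-weight version requires $w_j=1/m$ for all $j$.
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:tools} contains two facts from probability and graph theory. Section~\ref{sec:lp} recalls the Littlewood--Paley inequalities.

\subsection{Tools and inequalities}\label{sec:tools}

\begin{fact}[Bernstein's inequality]\label{fac:bernstein}
Let $X$ be a random sample of size $m$ and let $G\subseteq[0,1)^d$ be measurable. For $\theta\in(0,1/2]$ and $\beta>0$,
\begin{align*}
\Pr\Big[\big|\mu_X(G)-|G|\big|>\theta|G|+\frac{\beta}{\theta m}\Big]\le2e^{-\beta}.
\end{align*}
\end{fact}

This is the usual bound $2\exp(-t^2/(2m|G|+2t/3))$ with $t=\theta m|G|+\beta/\theta$, since $t^2\ge4m|G|\beta$ and $t^2\ge2t\beta$.

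A set of vertices in a graph is \emph{dominating} if every other vertex has a neighbor in it.

\begin{fact}[Connected dominating sets, \cite{AS,DM82}]\label{fac:dom}
A connected graph on $k$ vertices with minimum degree at least $\gamma$ has a dominating set that induces a connected subgraph and has size at most $3k(1+\log(\gamma+1))/(\gamma+1)$.
\end{fact}

Without connectivity and without the factor $3$, this is \cite[Theorem~1.2.2]{AS}. If a dominating set has several components, then two of them are at distance at most $3$ and can be merged by adding at most two vertices. This accounts for the factor $3$.

\subsection{Facts about square functions}\label{sec:lp}

The Haar function of level $0$ on $[0,1)$ is the constant $1$. The Haar functions of level $u\ge1$ correspond to the dyadic intervals of length $2^{1-u}$. Each equals $1$ on the left half of its interval, $-1$ on the right half, and $0$ elsewhere. For $u\in\Z_{\ge0}^d$, let $\Delta_u$ be the orthogonal projection onto the span of the tensor products of Haar functions of levels $u_1,\dots,u_d$. Let $\cM g(x)$ be the supremum of the averages of $|g|$ over the dyadic boxes that contain $x$.

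\begin{fact}[\cite{Zyg,Pal32,FS71}; see also \cite{DTU18}]\label{fac:lp}
Let $1<r<\infty$. In any fixed number of variables, the following hold.
\begin{enumerate}
\item For every trigonometric polynomial $f$, $\|f\|_r\eqsim_r\|(\sum_s|\delta_sf|^2)^{1/2}\|_r$.
\item For each $i$, the Fourier multiplier $T_i$ with symbol $2\pi\mathbf{i}\,\xi_i2^{-\rho(\xi_i)}$ is bounded on $L_r$.
\item For every finite Haar sum $f$, $\|f\|_r\eqsim_r\|(\sum_u|\Delta_uf|^2)^{1/2}\|_r$.
\item For any finite family of functions $g_i$, $\|(\sum_i(\cM g_i)^2)^{1/2}\|_r\lesssim_r\|(\sum_i|g_i|^2)^{1/2}\|_r$.
\end{enumerate}
\end{fact}

These are the theorems of Littlewood--Paley, Marcinkiewicz, Paley and Fefferman--Stein. The multivariate forms follow by iterating the univariate ones.

\section{Energy Bounds for the Haar Model}\label{sec:model}

Section~\ref{sec:basis} defines the model. Section~\ref{sec:decomp} splits its functions according to the size of the square function. Everything in this section is deterministic.

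\subsection{A basis made of tilings}\label{sec:basis}

\begin{definition}[Haar model]\label{def:model}
A \emph{layer} is a vector $(u_2,\dots,u_d)\in\Z_{\ge0}^{d-1}$ with $\sum_{i\ge2}(u_i-1)_+\le n$. Its shape $s$ is given by $s_i=(u_i-1)_+$ for $i\ge2$ and $s_1=n-\sum_{i\ge2}s_i$. For each dyadic box $R=I_1\times\dots\times I_d$ of this shape, define
\begin{align*}
\varphi_R(x):=\one_{I_1}(x_1)\prod_{i=2}^dh_i(x_i),
\end{align*}
where $h_i$ is the Haar function of level $u_i$ with support $I_i$. Let $\cD$ be the set of all these boxes, where boxes from different layers count as different. Let $\cH_n$ be the real span of $\{\varphi_R\}_{R\in\cD}$.
\end{definition}

We write $D:=2^n$, we let $L$ be the number of layers, and we put
\begin{align*}
B_n:=DL^{p-1}.
\end{align*}
Each layer tiles the cube by $D$ boxes of volume $1/D$. The functions $\varphi_R$ are orthogonal, and $|\varphi_R|=\one_R$. Each shape $s$ with $|s|=n$ belongs to at least one and at most $2^{d-1}$ layers. Hence
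\begin{align*}
n+1\le L\eqsim n^{d-1},\qquad B_n\eqsim2^nn^{(d-1)(p-1)}.
\end{align*}
The indicators of the dyadic intervals of length $2^{-s_1}$ have the same span as the Haar functions of levels $0,\dots,s_1$. So $\cH_n$ is spanned by the tensor Haar functions whose level $u$ satisfies $\hgt(u)\le n$, where
\begin{align}\label{eq:height}
\hgt(u):=u_1+\sum_{i=2}^d(u_i-1)_+\le|u|.
\end{align}

For $a\in\R^{\cD}$ and $x\in[0,1)^d$, define
\begin{align*}
f_a:=\sum_Ra_R\varphi_R,\qquad S_a:=\Big(\sum_Ra_R^2\one_R\Big)^{1/2},\qquad\Phi(x):=(\varphi_R(x))_{R\in\cD}.
\end{align*}
Then $f_a(x)=\langle a,\Phi(x)\rangle$, $\|\Phi(x)\|^2=L$, and $\|a\|^2=D\int S_a^2$.

\begin{lemma}[Energy bounds]\label{lem:basic}
For all $a\in\R^\cD$ and $1<r<\infty$, we have
\begin{align*}
\|f_a\|_r\eqsim_r\|S_a\|_r\qquad\text{and}\qquad\|f_a\|_\infty^p\le DL^p\|f_a\|_p^p.
\end{align*}
\end{lemma}

\begin{proof}
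Fix $x_1$. The layers of $f_a$ are its Haar projections in the other $d-1$ variables, and the supports within a layer are disjoint. So the square function in those variables is $S_a$. The first bound follows by applying Part 3 of Fact~\ref{fac:lp} and integrating over $x_1$.

By H\"older's inequality, $|a_R|=D|\int f_a\varphi_R|\le D^{1/p}\|f_a\|_p$. Each point lies in $L$ boxes, which gives the second bound.
\end{proof}

\subsection{Decomposition by the square function}\label{sec:decomp}

\begin{definition}[Pieces of a function, cf.\ \cite{CF80}]\label{def:pieces}
Fix $a\in\R^\cD$. For $\lambda\in2^\Z$, define
\begin{align*}
U_\lambda:=\{S_a>\lambda\},\qquad\cR_\lambda:=\{R\in\cD:|R\cap U_\lambda|>|R|/2\},\qquad\kappa_\lambda:=\frac{D}{\lambda^2}\int_{U_\lambda}S_a^2 .
\end{align*}
Let $a^{>\lambda}$ be the restriction of $a$ to $\cR_\lambda$, and let $a^\lambda$ be its restriction to $\cR_{\lambda/2}\setminus\cR_\lambda$.
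\end{definition}

The families $\cR_\lambda$ shrink as $\lambda$ grows, and are eventually empty. If $|a_R|>\lambda$, then $R\subseteq U_\lambda$ and so $R\in\cR_\lambda$. Thus only finitely many $a^\lambda$ are nonzero, and
\begin{align}\label{eq:split}
a=a^{>\lambda}+\sum_{\lambda'\le\lambda}a^{\lambda'},\qquad\|f_{a^\lambda}\|_\infty\le L\lambda .
\end{align}
Here and below, sums over $\lambda$ or $\lambda'$ run over $2^\Z$.

\begin{lemma}[Size of the pieces]\label{lem:pieces}
For every $a\in\R^\cD$, the following hold.
\begin{enumerate}
\item For $1<r<\infty$, $\int S_{a^\lambda}^r\lesssim_r\lambda^r|U_{\lambda/2}|$.
\item $\sum_\lambda\lambda^p|U_{\lambda/2}|\lesssim\|f_a\|_p^p$ and $\sum_\lambda\lambda^p\kappa_\lambda\lesssim D\|f_a\|_p^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part 1.} Let $V$ be the union of the boxes in $\cR_{\lambda/2}$. Then $V\subseteq\{\cM\one_{U_{\lambda/2}}>1/2\}$. Since $\cM$ is bounded on $L_2$, we get $|V|\lesssim|U_{\lambda/2}|$. For $R\notin\cR_\lambda$ we have $\one_R\le2\cM\one_{R\setminus U_\lambda}$. Therefore
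\begin{align*}
\|S_{a^\lambda}\|_r\lesssim_r\Big\|\Big(\sum_{R\in\cR_{\lambda/2}\setminus\cR_\lambda}a_R^2\one_{R\setminus U_\lambda}\Big)^{1/2}\Big\|_r\le\lambda|V|^{1/r},
\end{align*}
where the first step is Part 4 of Fact~\ref{fac:lp}, and the second step uses $S_a\le\lambda$ outside $U_\lambda$.

{\bf Part 2.} Since $p>2$, summing geometric series gives $\sum_{\lambda<2S_a}\lambda^p\lesssim S_a^p$ and $S_a^2\sum_{\lambda<S_a}\lambda^{p-2}\lesssim S_a^p$ at every point. Integrate and apply Lemma~\ref{lem:basic}.
\end{proof}

\section{Counting the Peaks}\label{sec:peak}

From now on, we fix the parameters
\begin{align}\label{eq:params}
\alpha:=\frac{p-2}{2p},\qquad\Lambda:=L^\alpha,\qquad\eta:=\frac1{4000},\qquad q:=\frac1\alpha\Big(p+1+\frac{p+13}{\eta}\Big).
\end{align}
Note that $1\le\Lambda^2\le L$, and that $q>p$ depends only on $p$. Throughout this section, $X$ is a random sample of size $m\le DL^p$, and $n$ is sufficiently large in terms of $d$ and $p$. In particular, $m\le DL^p\le e^n$. We define the \emph{energy} of $a\in\R^\cD$ by
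\begin{align*}
\cE(a):=D\int\big(S_a^2+S_a^q\big)\ \ge\ \|a\|^2 .
\end{align*}
The main result of the section is the following.

\begin{theorem}[Peak bound]\label{thm:peak}
With probability at least $1-3e^{-9n}$, for all $a\in\R^\cD$ and all $t\ge\Lambda$,
\begin{align*}
|\{j\in[m]:|f_a(x_j)|>t\}|\lesssim\frac{L\,\cE(a)}{t^2}.
\end{align*}
\end{theorem}

Let $\nu(x,y)$ be the number of boxes in $\cD$ that contain both $x$ and $y$. The \emph{sample graph} has vertex set $[m]$, and distinct $i,j$ are adjacent when $\nu(x_i,x_j)\ge1$.

Section~\ref{sec:small} treats small sets of sample points, and Section~\ref{sec:connected} treats connected sets. Section~\ref{sec:decouple} proves Theorem~\ref{thm:peak}, and Section~\ref{sec:peaknorm} turns it into an $L_p$ estimate.

\subsection{Small sets of sample points}\label{sec:small}

\begin{lemma}[Small sets]\label{lem:small}
There is $C_1=C_1(d,p)$ such that, with probability at least $1-e^{-9n}$, every $J\subseteq[m]$ with $|J|\le n/\log L$ satisfies
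\begin{align*}
\sum_{j\in J}f_a(x_j)^2\le C_1L\|a\|^2\qquad\forall a\in\R^\cD.
\end{align*}
\end{lemma}

\begin{proof}
For two points $x,y$, let $\ell_i$ be the largest $\ell$ such that their $i$-th coordinates lie in one dyadic interval of length $2^{-\ell}$. Almost surely this is finite for every pair of distinct sample points. Put $\tau(x,y):=\sum_i\ell_i-n$.

The two points share a box of shape $s$ exactly when $s_i\le\ell_i$ for all $i$. If $|s|=n$, then the numbers $\ell_i-s_i$ sum to $\tau$. Hence $\nu(x,y)=0$ when $\tau<0$, and otherwise
\begin{align}\label{eq:nu}
\nu(x,y)\le2^{d-1}\min\{\tau+1,n+1\}^{d-1}\lesssim n^{d-2}(\tau+1).
\end{align}
For fixed $x$ and uniform $y$, the $\ell_i$ are independent and $\Pr[\ell_i=\ell]=2^{-\ell-1}$. So
\begin{align*}
\E_y\big[2^{\tau/2}\one_{\tau\ge0}\big]\le\sum_{h\ge0}(n+h+1)^{d-1}2^{-n-h/2}\le\frac{L^2}{D},
\end{align*}
because the sum is $O(L/D)$ and $n$ is large.

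Fix $j$ and a set $I\not\ni j$ of size $r\le n/\log L$. Conditioned on $x_j$, the points indexed by $I$ are independent. By Markov's inequality, for any $C>0$,
\begin{align*}
\Pr\Big[\tau(x_j,x_i)\ge0\ \ \forall i\in I\quad\text{and}\quad\sum_{i\in I}\tau(x_j,x_i)>Cn\Big]\le2^{-Cn/2}(L^2/D)^r .
\end{align*}
There are at most $m^{r+1}$ pairs $(j,I)$ with $|I|=r$, and $(mL^2/D)^r\le L^{(p+2)r}\le e^{(p+2)n}$. So the probability that any of these events occurs is at most $ne^{(p+3)n}2^{-Cn/2}$. This is at most $e^{-9n}$ for a suitable $C=C(p)$.

Suppose that none of them occurs. For $j\in J$, let $I$ be the set of neighbors of $j$ in $J$. Then
\begin{align*}
\sum_{i\in J}|\langle\Phi(x_i),\Phi(x_j)\rangle|\le L+\sum_{i\in I}\nu(x_i,x_j)\lesssim L+n^{d-2}(Cn+|I|)\lesssim L,
\end{align*}
where the second step follows from Eq.~\eqref{eq:nu}. Thus the Gram matrix of $\{\Phi(x_j)\}_{j\in J}$ has absolute row sums $O(L)$. It is symmetric, so its operator norm is $O(L)$, which proves the lemma.
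\end{proof}

\subsection{Connected sets cannot predict the sample}\label{sec:connected}

For each $v\in\R^\cD$ and $\omega>0$, fix a vector $b(v,\omega)$ that maximizes $\langle b,v\rangle$ over the compact set $\{b:\cE(b)\le\omega\}$. This choice is made before the sample is drawn. Define
\begin{align*}
A(v,\omega):=\{x:|f_{b(v,\omega)}(x)|>\Lambda/6\}.
\end{align*}

\begin{lemma}[Connected sets]\label{lem:connected}
With probability at least $1-2e^{-9n}$, the following holds for every integer $k>n/\log L$. Let $I\subseteq[m]$ induce a connected subgraph of the sample graph, with $1\le|I|\le k$. Let $c\in\{-1,0,1\}^I$ and $\omega\in2^\Z\cap[1/L,k]$. Then
\begin{align*}
\Big|\Big\{j\in[m]\setminus I:\ x_j\in A\Big(\sum_{i\in I}c_i\Phi(x_i),\omega\Big)\Big\}\Big|<\eta k .
\end{align*}
\end{lemma}

\begin{proof}
Fix $k$ and put $z:=\lceil\eta k\rceil$. By Markov's inequality and Lemma~\ref{lem:basic}, for all $v$ and all $\omega\le k$,
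\begin{align*}
|A(v,\omega)|\lesssim\Lambda^{-q}\int S_{b(v,\omega)}^q\le\frac{k}{\Lambda^qD}.
\end{align*}
Fix $I$, $c$ and $\omega$, and condition on the points indexed by $I$. They determine both the set $A$ and whether $I$ is connected. The other points are still independent and uniform. The probability that at least $z$ of them lie in $A$ is at most
\begin{align*}
\Big(\frac{em|A|}{z}\Big)^z\le\big(L^{p+1-\alpha q}\big)^z\le L^{-(p+13)k},
\end{align*}
where the first step uses $m\le DL^p$ and absorbs a constant into one factor of $L$, and the second step follows from Eq.~\eqref{eq:params}.

Next we count connected sets. A uniform point shares a box with a given point with probability at most $L/D$. By removing leaves one at a time, a given tree on $r$ indices appears in the sample graph with probability at most $(L/D)^{r-1}$. By Cayley's formula, the expected number of connected sets of size $r$ is at most
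\begin{align*}
\binom mr r^{r-2}(L/D)^{r-1}\le m\,(eL^{p+1})^r .
\end{align*}
There are at most $k$ choices of $r$, at most $3^k$ choices of $c$, and at most $Lk$ choices of $\omega$. So the statement fails for this $k$ with probability at most
\begin{align*}
m\cdot Lk^2(3eL^{p+1})^k\cdot L^{-(p+13)k}\le mL^{-10k},
\end{align*}
since $L$ is large. The sum over $k>n/\log L$ is at most $2me^{-10n}\le2e^{-9n}$.
\end{proof}

\subsection{Decoupling}\label{sec:decouple}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Fix a sample for which the conclusions of Lemmas~\ref{lem:small} and~\ref{lem:connected} hold. Define
\begin{align*}
\Theta:=\sup_{a\ne0}\frac{\Lambda^2\,|\{j:|f_a(x_j)|>\Lambda\}|}{L\,\cE(a)}.
\end{align*}
If $|f_a(x)|>\Lambda$ at some point, then the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:minenergy}
\cE(a)\ge\|a\|^2\ge\Lambda^2/L .
\end{align}
Hence $\Theta\le m$ is finite. For $t\ge\Lambda$ we have $\cE(\Lambda a/t)\le(\Lambda/t)^2\cE(a)$, and therefore
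\begin{align}\label{eq:weak}
|\{j:|f_a(x_j)|>t\}|\le\Theta L\,\cE(a)/t^2\qquad\forall a\in\R^\cD,\ t\ge\Lambda .
\end{align}
It remains to bound $\Theta$. Let $\gamma$ be a fixed positive integer with $3(1+\log(\gamma+1))/(\gamma+1)\le\eta$. We assume that
\begin{align*}
\Theta>\max\{648,\,4\gamma,\,4C_1\}
\end{align*}
and derive a contradiction.

\paragraph{Finding a connected set of large minimum degree.}
Choose $a_0\ne0$ such that $J_0:=\{j:|f_{a_0}(x_j)|>\Lambda\}$ satisfies $L\,\cE(a_0)\le2\Lambda^2|J_0|/\Theta$. In the graph induced on $J_0$, repeatedly delete a vertex whose current degree is less than $\gamma$, until there is none. Coloring greedily in reverse order of deletion splits the deleted vertices into at most $\gamma$ independent sets.

The points of such an independent set $I$ lie in disjoint families of boxes. So
\begin{align*}
\Lambda^2|I|\le\sum_{j\in I}f_{a_0}(x_j)^2\le L\sum_{j\in I}\sum_{R\ni x_j}(a_0)_R^2\le L\,\cE(a_0).
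\end{align*}
Thus at most $2\gamma|J_0|/\Theta\le|J_0|/2$ vertices are deleted.

Let $J_1,J_2,\dots$ be the components of the remaining graph. Let $a_i$ be the restriction of $a_0$ to the boxes that contain a point indexed by $J_i$. Then $f_{a_i}=f_{a_0}$ at those points. The vectors $a_1,a_2,\dots$ have disjoint supports, so $\sum_{i\ge1}S_{a_i}^2\le S_{a_0}^2$. Since $q\ge2$, this gives
\begin{align*}
\sum_{i\ge1}\cE(a_i)\le\cE(a_0)\le\frac{4\Lambda^2}{\Theta L}\sum_{i\ge1}|J_i| .
\end{align*}
Hence some component $J$, of size $k$, and its vector $a$ satisfy
\begin{align}\label{eq:component}
|f_a(x_j)|>\Lambda\quad\forall j\in J,\qquad\cE(a)\le\frac{4\Lambda^2k}{\Theta L}.
\end{align}
The graph induced on $J$ is connected and has minimum degree at least $\gamma$.

If $k\le n/\log L$, then Lemma~\ref{lem:small} and Eq.~\eqref{eq:component} would give $\Lambda^2k\le4C_1\Lambda^2k/\Theta$, which is false. So $k>n/\log L$. Let $\omega\in 2^\Z$ satisfy
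\begin{align}\label{eq:omega}
\frac{4\Lambda^2k}{\Theta L}\le\omega<\frac{8\Lambda^2k}{\Theta L}.
\end{align}
By Eqs.~\eqref{eq:minenergy} and~\eqref{eq:component}, and since $\Lambda^2\le L$, we have $1/L\le\cE(a)\le\omega\le k$.

\paragraph{Splitting the set.}
Let $\sigma_j$ be the sign of $f_a(x_j)$. For independent uniform signs $\zeta_j$, we have $\E\|\sum_{j\in J}\zeta_j\sigma_j\Phi(x_j)\|^2=Lk$. So there is a partition $J=J'\cup J''$ such that
\begin{align*}
v':=\sum_{j\in J'}\sigma_j\Phi(x_j)\qquad\text{and}\qquad v'':=\sum_{j\in J''}\sigma_j\Phi(x_j)
\end{align*}
satisfy $\|v'-v''\|^2\le Lk$. For every $b$ with $\cE(b)\le\omega$,
\begin{align}\label{eq:close}
|\langle b,v'-v''\rangle|\le\sqrt{\omega Lk}\le\Lambda k\sqrt{8/\Theta}\le\Lambda k/9,
\end{align}
where the second step follows from Eq.~\eqref{eq:omega} and the last step from $\Theta>648$.

We have $\langle a,v'+v''\rangle\ge\Lambda k$, so Eq.~\eqref{eq:close} gives $\langle a,v'\rangle\ge4\Lambda k/9$. Now let $b:=b(v',\omega)$. By maximality, $\langle b,v'\rangle\ge4\Lambda k/9$. Applying Eq.~\eqref{eq:close} again,
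\begin{align*}
\sum_{j\in J''}|f_b(x_j)|\ge\langle b,v''\rangle\ge\Lambda k/3 .
\end{align*}

\paragraph{Many points are predicted.}
Let $Z:=\{j\in J'':x_j\in A(v',\omega)\}$. The indices in $J''\setminus Z$ contribute at most $\Lambda k/6$ to the last sum. Hence
\begin{align*}
\Lambda k/6\le{}&\sum_{j\in Z}|f_b(x_j)|\\
\le{}&\Lambda|Z|+\int_\Lambda^\infty\min\Big\{|Z|,\frac{8\Lambda^2k}{t^2}\Big\}\,\dd t\\
\le{}&\Lambda|Z|+2\Lambda\sqrt{8k|Z|}\\
\le{}&7\Lambda\sqrt{k|Z|},
\end{align*}
where the second step follows from Eqs.~\eqref{eq:weak} and~\eqref{eq:omega}, the third step evaluates the integral over $(0,\infty)$, and the last step uses $|Z|\le k$. Therefore $|Z|\ge k/42^2\ge2\eta k$.

\paragraph{Restoring connectivity.}
By Fact~\ref{fac:dom}, the graph on $J$ has a connected dominating set $Y$ with $|Y|\le\eta k$. The set $I:=J'\cup Y$ is then connected, and $|I|\le k$. Put $c_j:=\sigma_j$ for $j\in J'$ and $c_j:=0$ for $j\in I\setminus J'$. Then $v'=\sum_{j\in I}c_j\Phi(x_j)$. The set $Z\setminus Y$ is disjoint from $I$ and has at least $\eta k$ elements, and all its points lie in $A(v',\omega)$. This contradicts Lemma~\ref{lem:connected}, and the theorem follows.
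\end{proof}

\subsection{Total contribution of the peaks}\label{sec:peaknorm}

\begin{definition}[Peak function]
For $a\in\R^\cD$ and the pieces of Definition~\ref{def:pieces}, let
\begin{align*}
y_\lambda:=|f_{a^\lambda}|\cdot\one_{\{|f_{a^\lambda}|>\Lambda\lambda\}},\qquad\Pi_a:=\sum_\lambda y_\lambda .
\end{align*}
\end{definition}

By Eq.~\eqref{eq:split}, for every $\lambda\in2^\Z$ we have the pointwise bound
\begin{align}\label{eq:lowpart}
|f_a-f_{a^{>\lambda}}|\le\sum_{\lambda'\le\lambda}(y_{\lambda'}+\Lambda\lambda')\le\Pi_a+2\Lambda\lambda .
\end{align}

\begin{lemma}[Norms of the peak function]\label{lem:peaknorm}
Suppose that the conclusion of Theorem~\ref{thm:peak} holds. Then, for all $a\in\R^\cD$,
\begin{align*}
\|\Pi_a\|_X^p\lesssim\frac{B_n}{m}\|f_a\|_p^p\qquad\text{and}\qquad\|\Pi_a\|_p^p\lesssim\frac1L\|f_a\|_p^p .
\end{align*}
\end{lemma}

\begin{proof}
Let $r:=(p+2)/2$, so that $2<r<p$. We first show that
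\begin{align}\label{eq:pointwise}
\Pi_a^p\lesssim\sum_\lambda(L\lambda)^{p-r}y_\lambda^r .
\end{align}
Fix a point at which $\Pi_a>0$. Since $y_\lambda\le L\lambda$, the terms with $L\lambda\le\Pi_a/4$ sum to at most $\Pi_a/2$. By H\"older's inequality,
\begin{align*}
\frac{\Pi_a}{2}\le\sum_{L\lambda>\Pi_a/4}y_\lambda\le\Big(\sum_\lambda(L\lambda)^{p-r}y_\lambda^r\Big)^{1/r}\Big(\sum_{L\lambda>\Pi_a/4}(L\lambda)^{-\frac{p-r}{r-1}}\Big)^{\frac{r-1}{r}} .
\end{align*}
The last factor is $O(\Pi_a^{-(p-r)/r})$, which proves Eq.~\eqref{eq:pointwise}.

{\bf Empirical norm.} By Part 1 of Lemma~\ref{lem:pieces}, $\cE(a^\lambda/\lambda)\lesssim D|U_{\lambda/2}|$. So Theorem~\ref{thm:peak} gives
\begin{align*}
|\{j:y_\lambda(x_j)>t\lambda\}|\lesssim LD|U_{\lambda/2}|/t^2
\end{align*}
for $t\ge\Lambda$. The left side is constant for $0<t\le\Lambda$, so the bound holds for all $t>0$. The left side is zero for $t\ge L$. Integrating against $rt^{r-1}\dd t$ and using $r>2$, we obtain
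\begin{align*}
\sum_{j=1}^my_\lambda(x_j)^r\lesssim\lambda^rL^{r-1}D|U_{\lambda/2}| .
\end{align*}
By Eq.~\eqref{eq:pointwise} and Part 2 of Lemma~\ref{lem:pieces},
\begin{align*}
\sum_{j=1}^m\Pi_a(x_j)^p\lesssim DL^{p-1}\sum_\lambda\lambda^p|U_{\lambda/2}|\lesssim B_n\|f_a\|_p^p .
\end{align*}

{\bf Continuous norm.} By Lemmas~\ref{lem:basic} and~\ref{lem:pieces},
\begin{align*}
\int y_\lambda^r\le(\Lambda\lambda)^{r-q}\int|f_{a^\lambda}|^q\lesssim\Lambda^{r-q}\lambda^r|U_{\lambda/2}| .
\end{align*}
Hence Eq.~\eqref{eq:pointwise} gives $\|\Pi_a\|_p^p\lesssim L^{p-r}\Lambda^{r-q}\|f_a\|_p^p$. Finally, $L^{p-r}\Lambda^{r-q}\le L^{p-\alpha q}\le1/L$.
\end{proof}

\section{Sampling the Bulk}\label{sec:bulk}

In this section, we approximate $f_a$ away from its peaks by functions whose level sets are measured correctly by the sample.

\begin{lemma}[Bulk approximation]\label{lem:bulk}
There is $C_2=C_2(d)$ with the following property. Let $\theta\in(0,1/2]$ and let $X$ be a random sample of size $m$. With probability at least $1-e^{-9n}$, for every $a\in\R^\cD$ and $\lambda\in2^\Z$ there is $F_\lambda\in\cH_n$ such that:
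\begin{enumerate}
\item $|f_a-F_\lambda|\le\Pi_a+3\Lambda\lambda$ everywhere;
\item for every $t\ge0$, the set $G=\{|F_\lambda|>t\}$ satisfies
\begin{align*}
\big|\mu_X(G)-|G|\big|\le\theta|G|+\frac{C_2\kappa_\lambda L\log L}{\theta m}.
\end{align*}
\end{enumerate}
\end{lemma}

For $W\subseteq[0,1)^d$, let $\cR(W):=\{R\in\cD:|R\cap W|\ge|R|/4\}$. For an integer $k\ge1$, let $\cA_k$ be the set of vectors $b\in(L^{-1}\Z)^\cD$ such that $\|b\|^2\le k$ and $b$ is supported in $\cR(W)$ for some union $W$ of at most $k$ boxes of $\cD$. Let
\begin{align*}
\cG_k:=\big\{\{|f_b|>t\}:b\in\cA_k,\ t\ge0\big\}.
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
For each $k\ge1$ and $G\in\cG_k$, apply Fact~\ref{fac:bernstein} with $\beta=\log|\cG_k|+10kL$. The total failure probability is at most $2\sum_{k\ge1}e^{-10kL}\le e^{-9n}$, because $L\ge n+1$. By Claim~\ref{clm:count} below, we may therefore assume that
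\begin{align}\label{eq:allsets}
\big|\mu_X(G)-|G|\big|\le\theta|G|+O\Big(\frac{kL\log L}{\theta m}\Big)\qquad\forall k\ge1,\ G\in\cG_k .
\end{align}

Fix $a$ and $\lambda$. If $\cR_\lambda$ is empty, then $F_\lambda:=0$ works by Eq.~\eqref{eq:lowpart}. Otherwise $\kappa_\lambda\ge D|U_\lambda|>1/2$, and we put $k:=\lceil4\kappa_\lambda\rceil\le6\kappa_\lambda$.

Start with $W=\emptyset$. As long as some $R\in\cR_\lambda$ has $|R\cap W|<|R|/4$, add $R$ to $W$. Each step increases $|W\cap U_\lambda|$ by more than $1/(4D)$. So the process stops after at most $4D|U_\lambda|\le k$ steps, and then $\cR_\lambda\subseteq\cR(W)$. Moreover,
\begin{align*}
\|a^{>\lambda}\|^2\le2D\sum_{R\in\cR_\lambda}a_R^2|R\cap U_\lambda|\le2D\int_{U_\lambda}S_a^2=2\lambda^2\kappa_\lambda\le\lambda^2k .
\end{align*}
Round each entry of $a^{>\lambda}/\lambda$ toward zero to a multiple of $1/L$. The resulting vector $b$ lies in $\cA_k$. Let $F_\lambda:=\lambda f_b$. Each point lies in $L$ boxes, so $|F_\lambda-f_{a^{>\lambda}}|\le\lambda$. Part 1 now follows from Eq.~\eqref{eq:lowpart}, and Part 2 from Eq.~\eqref{eq:allsets}.
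\end{proof}

\begin{claim}[Number of level sets]\label{clm:count}
For every $k\ge1$, $\log|\cG_k|=O(kL\log L)$.
\end{claim}

\begin{proof}
There are at most $(LD+1)^k$ choices of $W$, and $\log(LD+1)=O(L)$ because $n\le L$.

Fix $W$. Each layer is a tiling and $|W|\le k/D$, so $|\cR(W)|\le4Lk$. The vector $Lb$ has integer entries in these positions, and its $\ell_1$ norm is at most $L\sqrt{4Lk}\sqrt k=2L^{3/2}k$. The number of points of $\Z^h$ with $\ell_1$ norm at most $T$ is at most $2^h\binom{\lfloor T\rfloor+h}{h}\le(2e(1+T/h))^h$. So there are at most $(2e(1+\sqrt L))^{4Lk}$ choices of $b$.

Finally, $|f_b|$ takes values in $L^{-1}\Z\cap[0,\sqrt{Lk}]$. So each $b$ yields at most $L^{3/2}\sqrt k+1$ sets. Multiplying the three counts proves the claim.
\end{proof}

\section{Discretization for the Haar Model}\label{sec:haar}

We now combine the last two sections by comparing distribution functions.

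\begin{theorem}[Discretization of $\cH_n$]\label{thm:haar}
For every $\eps\in(0,1)$ there are $K$ and $n_0$, depending only on $d$, $p$ and $\eps$, with the following property. If $n\ge n_0$ and $X$ is a random sample of size $m\ge KB_n$, then with probability at least $1-4^{-n}$,
\begin{align*}
(1-\eps)\|f\|_p^p\le\|f\|_X^p\le(1+\eps)\|f\|_p^p\qquad\forall f\in\cH_n .
\end{align*}
\end{theorem}

\begin{proof}
Let $\mathrm{err}(X)$ be the supremum of $|\|f\|_X^p-1|$ over all $f\in\cH_n$ with $\|f\|_p=1$. Choose $\theta\in(0,1/8)$ such that
\begin{align*}
(1+\theta)(1-4\theta)^{-p}\le1+\eps/4\qquad\text{and}\qquad(1-\theta)(1+4\theta)^{-p}\ge1-\eps/4 .
\end{align*}

\paragraph{Samples of size at most $DL^p$.}
Suppose first that $KB_n\le m\le DL^p$. With probability at least $1-4e^{-9n}$, the conclusions of Theorem~\ref{thm:peak} and Lemma~\ref{lem:bulk} both hold. Assume this, and let $f=f_a$ satisfy $\|f\|_p=1$.

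For $t>0$, let $\lambda(t)$ be the power of two in $\big(\frac{\theta t}{6\Lambda},\frac{\theta t}{3\Lambda}\big]$, and let $F:=F_{\lambda(t)}$. Outside the set $\{\Pi_a>\theta t\}$ we have $|f-F|\le2\theta t$. So, outside this set,
\begin{align*}
|f|>t\quad&\Longrightarrow\quad|F|>(1-2\theta)t\quad\Longrightarrow\quad|f|>(1-4\theta)t,\\
|f|>(1+4\theta)t\quad&\Longrightarrow\quad|F|>(1+2\theta)t\quad\Longrightarrow\quad|f|>t .
\end{align*}
Applying Part 2 of Lemma~\ref{lem:bulk} to the two level sets of $F$ gives
\begin{align}\label{eq:sandwich}
(1-\theta)\,\big|\{|f|>(1+4\theta)t\}\big|-E(t)\le\mu_X(\{|f|>t\})\le(1+\theta)\,\big|\{|f|>(1-4\theta)t\}\big|+E(t),
\end{align}
where
\begin{align*}
E(t):=\mu_X(\{\Pi_a>\theta t\})+2\,|\{\Pi_a>\theta t\}|+\frac{C_2\kappa_{\lambda(t)}L\log L}{\theta m}.
\end{align*}
The error term satisfies
\begin{align*}
\int_0^\infty pt^{p-1}E(t)\,\dd t\le{}&\theta^{-p}\big(\|\Pi_a\|_X^p+2\|\Pi_a\|_p^p\big)+\frac{C_2L\log L}{\theta m}\sum_\lambda\kappa_\lambda\Big(\frac{6\Lambda\lambda}{\theta}\Big)^p\\
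\lesssim{}&\theta^{-p}\Big(\frac{B_n}{m}+\frac1L\Big)+\theta^{-p-1}\frac{DL\Lambda^p\log L}{m}\\
\lesssim{}&\theta^{-p-1}\Big(\frac1K+\frac1L\Big),
\end{align*}
where the first step uses $t<6\Lambda\lambda(t)/\theta$, the second step follows from Lemmas~\ref{lem:peaknorm} and~\ref{lem:pieces}, and the last step follows from $\Lambda^p\log L=L^{(p-2)/2}\log L\lesssim L^{p-2}$.

Choose $K$ and $n_0$ so large that this integral is at most $\eps/4$. Integrating Eq.~\eqref{eq:sandwich} against $pt^{p-1}\dd t$ then gives $\mathrm{err}(X)\le\eps/2$. For every sample, Lemma~\ref{lem:basic} gives $\mathrm{err}(X)\le DL^p\le e^n$. Hence
\begin{align}\label{eq:expected}
\E\big[(\mathrm{err}(X)-\eps/2)_+\big]\le4e^{-8n}.
\end{align}

\paragraph{Samples of any size.}
Let $m_0:=\lceil KB_n\rceil$, and increase $n_0$ so that $2m_0\le DL^p$. A sample of size $m\ge m_0$ can be split into groups with sizes in $[m_0,2m_0]$. Its error is at most the average of the errors of the groups, weighted by their sizes. By convexity, Eq.~\eqref{eq:expected} holds for all $m\ge m_0$. By Markov's inequality, $\Pr[\mathrm{err}(X)>\eps]\le8e^{-8n}/\eps$. This is at most $4^{-n}$ if $n_0$ is large enough.
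\end{proof}

\section{Discretization for Hyperbolic Cross Polynomials}\label{sec:trig}

Section~\ref{sec:upper} proves the main theorem. Section~\ref{sec:lower} gives the matching lower bound, and Section~\ref{sec:reg} gives the application to regression.

\subsection{Sample-optimal discretization}\label{sec:upper}

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\ge2$, $2<p<\infty$ and $\eps\in(0,1)$. There is $K=K(d,p,\eps)$ such that the following holds for all $n\ge1$ and all $m\ge K2^nn^{(d-1)(p-1)}$. With probability at least $1-4^{-n}$, a random sample $X$ of size $m$ satisfies
\begin{align*}
(1-\eps)\|f\|_p^p\le\|f\|_X^p\le(1+\eps)\|f\|_p^p\qquad\forall f\in\cT(Q_n).
\end{align*}
\end{theorem}

\begin{proof}
For complex $z$, the number $|z|^p$ is a fixed multiple of $\int_0^{2\pi}|\mathrm{Re}(e^{\mathbf{i}\phi}z)|^p\,\dd\phi$. Since $Q_n=-Q_n$, it suffices to consider real-valued $f$.

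Let $\theta\in(0,1/2)$ be small in terms of $d$, $p$ and $\eps$. Let $K'$ and $n_0$ be given by Theorem~\ref{thm:haar} for accuracy $\theta$. Choose an integer $\ell_0\ge n_0$ with $2^{-\ell_0/4}\le\theta$. For $n\ge1$ and $\ell\ge0$,
\begin{align}\label{eq:growth}
1\le B_{n+\ell}/B_n\lesssim2^\ell(1+\ell)^{(d-1)(p-1)}\lesssim2^{p\ell/2},
\end{align}
where the last step uses $p>2$. So we can choose $K$ such that $m\ge K'B_{n+\ell_0}$.

Extend $X$ to an infinite sequence of independent uniform points. Apply Theorem~\ref{thm:haar} to $\cH_{n+\ell_0}$ with the first $m$ points. For each $\ell>\ell_0$, apply it to $\cH_{n+\ell}$ with the first $m_\ell:=\lceil mB_{n+\ell}/B_n\rceil$ points. This is allowed, since $m_\ell\ge K'B_{n+\ell}$. All the conclusions hold except with probability at most $\sum_{\ell\ge\ell_0}4^{-n-\ell}\le4^{-n}$.

Assume that they hold. For $\ell>\ell_0$ and $g\in\cH_{n+\ell}$,
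\begin{align}\label{eq:higher}
\|g\|_X^p\le\frac1m\sum_{j=1}^{m_\ell}|g(x_j)|^p\le\frac{2m_\ell}{m}\|g\|_p^p\lesssim2^{p\ell/2}\|g\|_p^p,
\end{align}
where the first step uses $m_\ell\ge m$, and the last step follows from Eq.~\eqref{eq:growth}.

By Lemma~\ref{lem:compare} below, we can write $f=F+\sum_{\ell>\ell_0}g_{n+\ell}$ pointwise, where $F\in\cH_{n+\ell_0}$, $g_{n+\ell}\in\cH_{n+\ell}$ and $\|g_{n+\ell}\|_p\lesssim2^{-3\ell/4}\|f\|_p$. By Eq.~\eqref{eq:higher} and the triangle inequality,
\begin{align*}
\|f-F\|_p+\|f-F\|_X\lesssim\sum_{\ell>\ell_0}2^{-\ell/4}\|f\|_p\lesssim\theta\|f\|_p .
\end{align*}
We also have $|\|F\|_X-\|F\|_p|\le\theta\|F\|_p$. Hence $|\|f\|_X-\|f\|_p|\lesssim\theta\|f\|_p$. The implied constant does not depend on $\theta$, so a sufficiently small $\theta$ proves the theorem.
\end{proof}

\begin{lemma}[Haar expansion of a trigonometric polynomial]\label{lem:compare}
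Let $f\in\cT(Q_n)$ be real-valued, and let $g_k:=\sum_{\hgt(u)=k}\Delta_uf$. Then $f=\sum_{k\ge0}g_k$ uniformly, and
\begin{align*}
\|g_{n+\ell}\|_p\lesssim2^{-3\ell/4}\|f\|_p\qquad\forall\ell\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
A Haar function of level $u_i\ge1$ has a primitive that is supported on the same interval and is bounded by $2^{-u_i}$. Let $e\subseteq\{i:u_i\ge1\}$ and $\partial_e:=\prod_{i\in e}\partial_i$. For every smooth $g$, integration by parts in the variables of $e$ gives
\begin{align}\label{eq:parts}
|\Delta_ug|\le2^{-\sum_{i\in e}u_i}\,\cM(\partial_eg).
\end{align}
In particular, $\|\Delta_uf\|_\infty=O_f(2^{-|u|})$, so the Haar series of $f$ converges absolutely and uniformly. Its partial sums over $\{0,\dots,k\}^d$ are averages of $f$ over dyadic cubes of side $2^{-k}$. So its sum is $f$.

For $v\in\Z^d$, let $H_v$ be the sum of $\Delta_{s+v}\delta_sf$ over all $s\in\Z_{\ge0}^d$ such that $|s|\le n$, $s+v\in\Z_{\ge0}^d$ and $\hgt(s+v)=n+\ell$. Then $g_{n+\ell}=\sum_vH_v$.

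Fix $v$, and put $e:=\{i:v_i>0\}$, $h:=\sum_{i\in e}v_i$ and $T_e:=\prod_{i\in e}T_i$. Since $2^{-\sum_{i\in e}s_i}\partial_e\delta_sf=\delta_sT_ef$, Eq.~\eqref{eq:parts} gives $|\Delta_{s+v}\delta_sf|\le2^{-h}\cM(\delta_sT_ef)$. Different $s$ give different Haar levels $s+v$. Therefore
\begin{align*}
\|H_v\|_p\lesssim{}&2^{-h}\Big\|\Big(\sum_s\cM(\delta_sT_ef)^2\Big)^{1/2}\Big\|_p\\
\lesssim{}&2^{-h}\Big\|\Big(\sum_s|\delta_sT_ef|^2\Big)^{1/2}\Big\|_p\\
\lesssim{}&2^{-h}\|f\|_p,
\end{align*}
where the first step follows from Part 3 of Fact~\ref{fac:lp}, the second step from Part 4, and the last step from Parts 1 and 2.

If $H_v\ne0$, then Eq.~\eqref{eq:height} gives $\sum_iv_i\ge\ell$. So $h\ge\ell$, and $|v_i|\le h$ for all $i$. Hence
\begin{align*}
\|g_{n+\ell}\|_p\lesssim\sum_{h\ge\ell}(2h+1)^d2^{-h}\|f\|_p\lesssim2^{-3\ell/4}\|f\|_p,
\end{align*}
as claimed.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

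\begin{theorem}[Lower bound]\label{thm:lower}
If $x_1,\dots,x_m$ and $w_1,\dots,w_m\ge0$ satisfy Eq.~\eqref{eq:problem}, then
\begin{align*}
m\gtrsim\frac{c_1}{c_2}\cdot2^nn^{(d-1)(p-1)} .
\end{align*}
\end{theorem}

\begin{proof}
Taking $f=1$ shows that $w_j\ge c_1/m$ for some $j$. Let $\Psi(x):=\sum_{\xi\in Q_n}e^{2\pi\mathbf{i}\langle\xi,x\rangle}$. Taking $f=\Psi(\cdot-x_j)$ gives $(c_1/m)|Q_n|^p\le c_2\|\Psi\|_p^p$. The theorem follows from $|Q_n|\eqsim2^nn^{d-1}$ and Claim~\ref{clm:dirichlet}.
\end{proof}

\begin{claim}[Norm of the Dirichlet kernel, see \cite{DTU18}]\label{clm:dirichlet}
$\|\Psi\|_p^p\lesssim2^{n(p-1)}n^{d-1}$.
\end{claim}

\begin{proof}
For $r\in\Z_{\ge0}^d$, let $G_r$ be the set of $x$ with $2^{-r_i-2}<\mathrm{dist}(x_i,\Z)\le2^{-r_i-1}$ for all $i$. These sets cover the cube up to a null set, and $|G_r|\le2^{-|r|}$. Summing geometric series gives $|\delta_s\Psi|\lesssim2^{\sum_i\min\{s_i,r_i\}}$ on $G_r$.

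Let $\tau:=\big||r|-n\big|$. For $|s|\le n$, let $h:=\min\{n,|r|\}-\sum_i\min\{s_i,r_i\}\ge0$. Then $|s_i-r_i|\le h+\tau$ for all $i$. So each value of $h$ arises from at most $(2h+2\tau+1)^d$ vectors $s$, and $|\Psi|\lesssim(1+\tau)^d2^{\min\{n,|r|\}}$ on $G_r$. Grouping the sets $G_r$ by $k=|r|$,
\begin{align*}
\|\Psi\|_p^p\lesssim\sum_{k\ge0}(k+1)^{d-1}(1+|k-n|)^{dp}\,2^{p\min\{n,k\}-k}\lesssim2^{n(p-1)}n^{d-1},
\end{align*}
where the last step holds because the power of two decays geometrically in $|k-n|$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that the answer to Problem~\ref{prob}, with or without weights, has order $2^nn^{(d-1)(p-1)}$. The constants depend only on $d$, $p$, $c_1$ and $c_2$.

\subsection{Recovery from noisy samples}\label{sec:reg}

\begin{corollary}[$L_p$ regression]\label{cor:regression}
Fix $f^*\in\cT(Q_n)$, $g\in L_p$ and $\beta\in(0,1)$. Let $X$ be a random sample whose size satisfies Theorem~\ref{thm:main} with $\eps=1/2$. Let $\widehat f$ minimize $\|f-(f^*+g)\|_X$ over $f\in\cT(Q_n)$. Then, with probability at least $1-\beta-4^{-n}$,
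\begin{align*}
\|\widehat f-f^*\|_p\le2(2/\beta)^{1/p}\|g\|_p .
\end{align*}
\end{corollary}

\begin{proof}
Since $\E\|g\|_X^p=\|g\|_p^p$, Markov's inequality gives $\|g\|_X\le\beta^{-1/p}\|g\|_p$ with probability at least $1-\beta$. If the conclusion of Theorem~\ref{thm:main} also holds, then
\begin{align*}
2^{-1/p}\|\widehat f-f^*\|_p\le\|\widehat f-f^*\|_X\le\|\widehat f-(f^*+g)\|_X+\|g\|_X\le2\|g\|_X,
\end{align*}
where the last step follows from the minimality of $\widehat f$.
\end{proof}

\end{document}
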